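\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\PP{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\cL{\mathcal L}
\def\cF{\mathcal F}
\def\s{\sigma}
\def\g{\gamma}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\divv{\operatorname{div}}

\title{A last-exit proof of homogenization for advection-diffusion among sparse obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the homogenization theorem of Haynes, Hoang, Norris and Zygalakis for a diffusion with periodic incompressible drift, killed on sparse Poisson obstacles. The points of the diffusion sausage are classified by the last time they are covered. This writes its volume as a Birkhoff sum plus an overlap term, and gives a formula for the effective loss rate. A single hitting estimate shows that the overlap is negligible, that the rate is positive, and that the homogenized limit is non-random. Only first moments of the sausage volume are used.
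\end{abstract}

\noindent\textbf{AMS subject classification (MSC2020)} 60J60, 60K37, 35B27

\section{Introduction}

This article is concerned with the long-time loss of a substance which diffuses, is carried by a periodic flow, and is absorbed by a dilute random array of obstacles. Haynes, Hoang, Norris and Zygalakis \cite{HHNZ} proposed this model with atmospheric water vapour in mind. They showed that on large scales the flow can be replaced by a constant diffusivity, and the obstacles by a constant rate of loss. We give a simpler proof, under the same hypotheses.

Fix $d\ge3$, a compact set $K\subseteq\R^d$ whose Newtonian capacity is positive, and a Lipschitz vector field $v$ which is $\Z^d$-periodic, divergence-free and of mean zero. Put\footnote{The same proofs apply with $\frac12\divv a\nabla$ in place of $\frac12\Delta$, for any constant symmetric positive-definite matrix $a$.}
$$
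\cL=\tfrac12\Delta+v(x)\cdot\nabla.
$$
The obstacles are the sets $K+p$, $p\in P$, where $P$ is the set of atoms of a Poisson random measure $\mu$ of intensity $\rho=\s^{-2}$. The problem is to describe, as $\s\to\infty$, the heat flow generated by $\cL$ in $D=\R^d\setminus(K+P)$, with Dirichlet conditions, at times of order $\s^2$.

Without drift, problems of this kind were solved by Kac \cite{Kac}, Rauch and Taylor \cite{RT}, and Papanicolaou and Varadhan \cite{PV}. Eisele and Lang \cite{EL} considered a constant drift. For periodic drift, the only proof known to us is that of \cite{HHNZ}.

We start from the same representation as that paper. Under $\PP_x$, let $X$ be the $\cL$-diffusion
$$
X_t=x+W_t+\int_0^tv(X_s)\,ds,
$$
where $W$ is a standard Brownian motion independent of $\mu$, and let $T$ be the first time $t\ge0$ at which $X_t\in K+P$. The Dirichlet solution with initial data $f$, extended by zero outside $D$, is
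\begin{equation}\label{REP}
u(t,x)=\E_x\left(f(X_t)1_{\{T>t\}}\,\middle|\,\mu\right).
\end{equation}
For a time interval $I$, define the \emph{sausage}\footnote{In \cite{HHNZ}, $S_t^K$ stands for $S^K_{(0,t]}$. The two volumes differ by at most $|K|$, so the growth rate is the same.}
$$
S_I^K=S_I^K(X)=\bigcup_{s\in I}(K+X_s),\qquad S_t^K=S_{[0,t]}^K.
$$
We use $|\cdot|$ for volume and put $\hat K=-K$. Then
\begin{equation}\label{SURV}
\{T>t\}=\{\mu(S_t^{\hat K})=0\}.
\end{equation}
By a second-moment calculation, which we take over from \cite{HHNZ}, the problem reduces to three facts. The volume of the sausage has a non-random linear rate of growth; this rate is positive; and two independent sausages overlap in a volume $o(t)$.

In \cite{HHNZ} each fact has its own argument, supported by two-sided Gaussian bounds on the heat kernel. The first comes from Kingman's subadditive ergodic theorem. The third combines $L^p$ bounds on the volume with estimates for the probability that two pieces of sausage meet. The second is referred to a theorem on the limits of small and large obstacles, whose proof uses those estimates together with inclusion-exclusion, weak convergence and the known asymptotics of the Wiener sausage.

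None of these steps is needed here. We estimate only the probability that one given point is covered after time $t$, and we classify points by the last time they are covered. The latter device, with the use of Birkhoff's theorem, comes from the theorem of Kesten, Spitzer and Whitman on the range of a random walk \cite[Section 4]{Spitzer}, as does the link between transience and a positive rate. Integrating hitting probabilities to bound a mean volume is also standard; see Okamura \cite{Okamura} for symmetric diffusions with a ball as cross-section. The observation added here is that one crude bound then deals both with the overlap of past and future and with the overlap of independent paths, for every $K$.

Section \ref{REV} recalls some properties of $X$ in the absence of obstacles. The hitting and overlap estimates are in Section \ref{EST}. In Section \ref{GRO} we obtain the growth rate, which is Theorem 3.1 of \cite{HHNZ}, together with a formula for it. In Section \ref{HOM} we deduce the main results of that paper, its Theorems 6.1 and 6.2. Its study of small and large obstacles is neither used nor reproved.

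\section{Review of diffusion in the whole space}\label{REV}

Everything in this section is classical. Constants $c,C\in(0,\infty)$ depend only on $d$, $v$ and $K$, and may change from line to line. The bounds (\ref{NASH}) and (\ref{CELL}) below are weak consequences of the Gaussian estimates quoted in \cite{HHNZ}, but their direct proofs are short, so we give them.

Write $Q_tf(x)=\E_xf(X_t)$. Since $\divv v=0$, the adjoint of $Q_t$ is the Markov semigroup with drift $-v$. Hence, for Borel $f\ge0$,
\begin{equation}\label{INV}
\int_{\R^d}\E_xf(X_t)\,dx=\|f\|_1.
\end{equation}
Also, for all $x$ and all $t>0$,
\begin{equation}\label{NASH}
\E_xf(X_t)\le Ct^{-d/2}\|f\|_1.
\end{equation}
The argument is Nash's \cite{Nash}, and uses his inequality $\|w\|_2^{2+4/d}\le C\|\nabla w\|_2^2\|w\|_1^{4/d}$. Let $f$ be a smooth probability density of compact support, and set $\phi(t)=\|Q_tf\|_2^2$. The drift drops out of the energy identity, so $\phi'=-\|\nabla Q_tf\|_2^2\le-c\phi^{1+2/d}$. Thus $\|Q_t\|_{1\to2}\le Ct^{-d/4}$. The same bound for the adjoint gives $\|Q_t\|_{2\to\infty}\le Ct^{-d/4}$, and (\ref{NASH}) follows by composition. There are no exceptional points $x$, because $Q_t$ is Feller.

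By Girsanov's theorem, the law of $X$ on $[0,t]$ has a strictly positive density with respect to that of $x+W$, and this density has second moment at most $e^{t\|v\|_\infty^2}$. We note three consequences. First, Brownian motion from any point hits a compact set of positive capacity with positive probability (Kakutani's theorem \cite[Chapter 8]{MP}). So $X$ does too. Applied to the set $z-K$, this gives
\begin{equation}\label{HIT}
\PP_x\left(z\in S^K_{[0,\infty)}\right)>0\quad\text{for all $x$ and $z$}.
\end{equation}
Second, let $\pi$ be the quotient map onto $\T^d=\R^d/\Z^d$. The density of $\pi(x+W_1)$ is positive and is bounded uniformly in $x$. So, by Cauchy--Schwarz, for periodic Borel $g\ge0$,
\begin{equation}\label{CELL}
\sup_x\E_xg(X_1)\le C\|g\|_{L^2(\T^d)}.
\end{equation}
Third, put $\PP_*=\int_{[0,1)^d}\PP_x\,dx$. By (\ref{INV}) and periodicity, $\pi(X)$ is a stationary Markov process under $\PP_*$. Its time-one transition probabilities are all equivalent to its invariant distribution, so it is ergodic under the unit time shift.

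Finally we quote, as is done in \cite{HHNZ}, the periodic homogenization theorem \cite{BLP,JKO,Pardoux}. Put $X^{(\s)}_t=\s^{-1}X_{\s^2t}$. There is a symmetric positive-definite matrix $\bar a=\bar a(v)$ such that, for each $x$, as $\s\to\infty$,
\begin{equation}\label{CLT}
\text{$X^{(\s)}$ under $\PP_{\s x}$ converges weakly in $C([0,\infty),\R^d)$ to $\bar X$,}
\end{equation}
where $\bar X$ is Brownian motion from $x$ with diffusivity $\bar a$. Moreover, if $\bar Q_t$ is the semigroup of $\frac12\divv\bar a\nabla$, then for $f\in L^2(\R^d)$ and $t\ge0$,
\begin{equation}\label{FREE}
\int_{\R^d}\left|\E_{\s x}f(X_t^{(\s)})-\bar Q_tf(x)\right|^2dx\to0.
\end{equation}
These two statements are used only in Theorems \ref{MAIN} and \ref{WEAK}.

\section{First-moment estimates for the sausage}\label{EST}

In this section and the next we drop the superscript $K$.

\begin{lemma}\label{ONE}
For all $x,z\in\R^d$ and $t\ge1$,
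$$
\E_x|S_t|\le Ct,\qquad \PP_x\left(z\in S_{[t,\infty)}\right)\le Ct^{1-d/2}.
$$
\end{lemma}

\begin{proof}
The set $S_1$ lies in the closed ball with centre $X_0$ and radius
$$
R=\max_{y\in K}|y|+\|v\|_\infty+\max_{s\le1}|W_s|.
$$
The function $h(y)=\PP(R\ge|y|)$ is integrable, since $\E(R^d)<\infty$. By the Markov property,
$$
\PP_x\left(z\in S_{[s,s+1]}\right)\le\E_xh(z-X_s).
$$
The right side has integral $\|h\|_1$ in $z$, and summing over $s=0,1,\dots,\lfloor t\rfloor$ gives the first bound. It is also at most $Cs^{-d/2}$, by (\ref{NASH}), and summing over $s=t,t+1,\dots$ gives the second.
\end{proof}

\begin{lemma}\label{TWO}
Let $t\ge1$. Let $Y$ be either an independent copy of $X$ or the continuation $(X_{t+s})_{s\ge0}$. Then, for all $x$,
$$
\E_x\left|S_t(X)\cap S_{[0,\infty)}(Y)\right|\le Ct^{2/d}.
$$
\end{lemma}

\begin{proof}
In both cases $Y$ is an $\cL$-diffusion conditionally on the history $\cF_t$ of $X$ up to time $t$. So, for $m\ge1$, by Lemma \ref{ONE}, the left side is at most
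$$
\E_x|S_m(Y)|+\E_x\int_{S_t(X)}\PP_x\left(z\in S_{[m,\infty)}(Y)\,\middle|\,\cF_t\right)dz\le Cm+Ctm^{1-d/2}.
$$
Take $m=t^{2/d}$.
\end{proof}

\section{Existence and positivity of the growth rate}\label{GRO}

The growth rate is the mean volume left behind for good in one unit of time.

\begin{theorem}\label{RATE}
The constant
$$
\g=\g(v,K)=\E_*\left|S_{[0,1]}\setminus S_{[1,\infty)}\right|
$$
is finite and positive. As $t\to\infty$, we have $|S_t|/t\to\g$, both $\PP_x$-almost surely for every $x$, and in $L^1(\PP_x)$ uniformly in $x$.
\end{theorem}

\begin{proof}
The sets $U_n=S_{[n,\infty)}$ decrease with $n$. Put $\xi_n=|U_n\setminus U_{n+1}|$, so that $\g=\E_*\xi_0$. Since $S_n\setminus U_n=U_0\setminus U_n$, we have
\begin{equation}\label{DEC}
|S_n|=\xi_0+\dots+\xi_{n-1}+|S_n\cap U_n|.
\end{equation}
Now $\xi_n\le|S_{[n,n+1]}|$, so $\E_x\xi_n\le C$ and $\g<\infty$. The variable $\xi_0$ is unchanged when the path is translated, so it is a function of the path $\pi(X)$, and $\xi_n$ is its shift by time $n$. Hence $(\xi_n)$ is stationary and ergodic under $\PP_*$.

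By Lemma \ref{ONE}, each $z$ has probability zero of lying in every $U_n$. So $\bigcap_nU_n$ almost surely has zero volume, and by (\ref{HIT})
$$
\sum_{n\ge0}\E_*\xi_n=\E_*|U_0|=\int_{\R^d}\PP_*(z\in U_0)\,dz>0.
$$
Every term of the sum equals $\g$. Therefore $\g>0$.

Next put $A_n=(\xi_0+\dots+\xi_{n-1})/n$. The functions
$$
g(y)=\PP_y(A_n\not\to\g),\qquad g_n(y)=\E_y|A_n-\g|
$$
are periodic and uniformly bounded. By Birkhoff's theorem, $g=0$ almost everywhere, and $g_n\to0$ in $L^1(\T^d)$, hence in $L^2(\T^d)$. By (\ref{CELL}), $\E_xg(X_1)=0$ for all $x$ and $\sup_x\E_xg_n(X_1)\to0$. By the Markov property, this says that $(\xi_1+\dots+\xi_n)/n\to\g$ in both of the required senses. Since $\E_x\xi_0\le C$, the same is true of $A_n$.

Finally, (\ref{DEC}) and Lemma \ref{TWO} give
$$
\E_x\bigl||S_n|/n-A_n\bigr|\le Cn^{2/d-1}\le Cn^{-1/3},
$$
which is summable along $n=k^4$. So $|S_n|/n\to\g$ in both senses along this sequence. As $|S_t|$ is non-decreasing and $(k+1)^4/k^4\to1$, both limits extend to $t\to\infty$.
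\end{proof}

\section{Homogenization in the perforated domain}\label{HOM}

The set $\hat K$ has the same capacity as $K$, so the preceding results apply to it. Put
$$
\bar\lambda=\g(v,\hat K)\in(0,\infty).
$$
Both limit theorems follow from the next lemma, which allows killing at the obstacles to be replaced by a constant factor.

\begin{lemma}\label{KILL}
Fix $t\ge0$. There are numbers $\delta(\s)$, tending to $0$ as $\s\to\infty$, such that, for every $y\in\R^d$ and every real path functional $F$ with $\E_y(F(X)^2)<\infty$,
$$
\E\left[\left(\E_y\left(F(X)1_{\{T>\s^2t\}}\,\middle|\,\mu\right)-e^{-\bar\lambda t}\,\E_yF(X)\right)^2\right]\le\delta(\s)\,\E_y\left(F(X)^2\right).
$$
\end{lemma}

\begin{proof}
Take an independent copy $Y$ of $X$, also independent of $\mu$. Write $B=S_{\s^2t}^{\hat K}(X)$, $B'=S_{\s^2t}^{\hat K}(Y)$ and $\theta=e^{-\bar\lambda t}$. Express the square as an expectation over $(X,Y)$ and integrate first over $\mu$, using (\ref{SURV}). The left side becomes $\E_y(F(X)F(Y)\Gamma)$, where
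$$
\Gamma=e^{-\rho|B\cup B'|}-\theta e^{-\rho|B|}-\theta e^{-\rho|B'|}+\theta^2.
$$
By Cauchy--Schwarz and independence, the inequality holds with $\delta(\s)=\sup_y(\E_y\Gamma^2)^{1/2}$. Since $\rho=\s^{-2}$, Theorem \ref{RATE} and Lemma \ref{TWO} show that
$$
\rho|B|\to\bar\lambda t,\qquad\rho|B'|\to\bar\lambda t,\qquad\rho|B\cap B'|\to0
$$
in probability, uniformly in $y$. (For $t=0$, all three equal $\rho|K|$.) So $\Gamma\to\theta^2-\theta^2-\theta^2+\theta^2=0$ in the same sense. As $|\Gamma|\le2$, it follows that $\delta(\s)\to0$.
\end{proof}

\begin{theorem}\label{MAIN}
For $f\in L^2(\R^d)$, let $u$ be the Dirichlet solution for $\cL$ in $D$ with initial data $f(\cdot/\s)$, extended by zero, and put $u^{(\s)}(t,x)=u(\s^2t,\s x)$. Let $\bar u(t,\cdot)=e^{-\bar\lambda t}\bar Q_tf$ be the solution in $\R^d$ of
$$
\partial_t\bar u=\tfrac12\divv\bar a\nabla\bar u-\bar\lambda\bar u,\qquad\bar u(0,\cdot)=f.
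$$
Then, for every $t\ge0$,
$$
\lim_{\s\to\infty}\E\int_{\R^d}|u^{(\s)}(t,x)-\bar u(t,x)|^2\,dx=0.
$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{KILL} with $y=\s x$ and $F(X)=f(X^{(\s)}_t)$, and integrate over $x$. By (\ref{REP}) and (\ref{INV}),
$$
\E\int_{\R^d}\left|u^{(\s)}(t,x)-e^{-\bar\lambda t}\,\E_{\s x}f(X^{(\s)}_t)\right|^2dx\le\delta(\s)\|f\|_2^2.
$$
Now use (\ref{FREE}).
\end{proof}

\begin{theorem}\label{WEAK}
Fix $x\in\R^d$. As $\s\to\infty$, the pair $(X^{(\s)},\s^{-2}T)$ under $\PP_{\s x}$ converges weakly in $C([0,\infty),\R^d)\times[0,\infty)$ to $(\bar X,\bar T)$. Here $\bar X$ is as in (\ref{CLT}), and $\bar T$ is independent of $\bar X$ and exponential of rate $\bar\lambda$.
\end{theorem}

\begin{proof}
Note that $T<\infty$ almost surely, by (\ref{SURV}) and Theorem \ref{RATE}. For $G$ bounded and continuous on path space and $t\ge0$, Lemma \ref{KILL} and (\ref{CLT}) give
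$$
\E_{\s x}\left(G(X^{(\s)})1_{\{\s^{-2}T>t\}}\,\middle|\,\mu\right)\to e^{-\bar\lambda t}\,\E G(\bar X)
$$
in mean square, so the expectations converge too. The case $G=1$ shows that $\s^{-2}T\to\bar T$ weakly. With (\ref{CLT}), this makes the pairs tight. For any limit point $(X',T')$, the law of $T'$ has no atoms, so $\E(G(X')1_{\{T'>t\}})=e^{-\bar\lambda t}\,\E G(\bar X)$ for all $G$ and $t$. This identifies its law as that of $(\bar X,\bar T)$.
\end{proof}

\end{document}
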